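\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\oH}{\operatorname{H}}
\newcommand{\tH}{\widetilde{\mathrm H}}
\newcommand{\tM}{\widetilde M}
\newcommand{\Db}{\operatorname{D}^b}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\IJ}{\operatorname{IJ}}

\title[Birational classes of LPZ varieties]{On the birational classes of LPZ varieties and of other moduli spaces on K3 categories}
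\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify up to birational equivalence the moduli spaces of semistable objects on Kuznetsov components of cubic fourfolds and on twisted K3 surfaces, for all Mukai vectors of positive square and generic stability conditions. An LPZ variety is birational to a given moduli space of O'Grady type exactly when the two categories are equivalent, whatever the Mukai vectors. Between two twisted K3 surfaces both implications fail, and we compute the exact obstruction as a finite set of Kronecker symbols.
\end{abstract}

\keywords{Bridgeland moduli spaces, cubic fourfolds, twisted K3 surfaces, manifolds of type OG10, spinor norms}

\maketitle
\tableofcontents

\section*{Introduction}

Many of the known projective symplectic varieties are moduli spaces of objects in a K3 category. In this paper a \emph{K3 category} is either the derived category $\Db(S,\alpha)$ of a complex projective K3 surface with a Brauer class, or the Kuznetsov component $\cA_V$ of a smooth cubic fourfold $V$. Let $\cA$ be such a category, and let $v=mv_0$ be a Mukai vector, with $m\geq1$, $v_0$ primitive and $v_0^2>0$. For a generic stability condition, the moduli space $M_v(\cA)$ is of one of three kinds (\cite{BM1,BLMNPS,OG,LS,MZ,LPZ,KLS,Sac2}):
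\begin{itemize}
\item if $m=1$, it is a manifold of type $\mathrm{K3}^{[n]}$;
\item if $m=2$ and $v_0^2=2$, it has a symplectic resolution of type OG10, and we say that $v$ and $M_v(\cA)$ are of \emph{O'Grady type};
\item otherwise it is singular, with factorial terminal singularities.
\end{itemize}
The moduli spaces of O'Grady type on $\cA_V$, introduced by Li, Pertusi and Zhao, are called \emph{LPZ varieties}.

F.~Giovenzana, L.~Giovenzana and Onorati computed the periods of LPZ varieties in \cite{GGO}. They deduced that an LPZ variety is birational to some moduli space of sheaves on a K3 surface if and only if $V$ has an associated K3 surface (\cite[Theorem~3.2]{GGO}). They proved the twisted analogue for \emph{stratum preserving} maps, that is, maps matching the generic points of the singular loci (\cite[Proposition~3.1]{GGO}). Felisetti, F.~Giovenzana and Grossi then treated both existence statements through a numerical criterion on the resolution (\cite{FGG}). These results do not list the surfaces and Mukai vectors that occur. We study the finer question.

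\begin{center}
\underline{\textbf{Q}}: When are two given moduli spaces $M_v(\cA)$ and $M_{v'}(\cA')$ birational?
\end{center}

For primitive vectors, the condition is that a Hodge isometry of Mukai lattices takes $v$ to $v'$ (\cite[Section~9]{Mar}, \cite[Corollary~1.3]{BM2}). We answer the question for all K3 categories and all vectors. Theorem~\ref{thm:other} shows that the same condition is the right one unless both vectors are of O'Grady type.

The O'Grady case is the main one, and it behaves differently. Write $v=2w$ and $v'=2w'$. A birational map induces a Hodge isometry $\varphi\colon T\to T'$ of transcendental lattices. Any such $\varphi$ extends to an isometry $g$ of rational Mukai lattices whose degree is prime to $3\det T$. Put $t=\pm(gw,w')$, with a sign such that $t\not\equiv1\pmod 3$. We attach to $(\cA,w)$ an explicit finite set $\cD$ of discriminants, and prove in Theorem~\ref{thm:OG}:

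\begin{center}
\emph{One of $\pm\varphi$ is induced by a birational map $M_{2w}(\cA)\dashrightarrow M_{2w'}(\cA')$ if and only if}
\[
\left(\frac{D}{(t-1)\deg g}\right)=1\qquad\text{\emph{for all} }D\in\cD .
\]
\end{center}

The obstruction does occur. For every $r$ there is a twisted K3 surface whose moduli spaces of O'Grady type fall into exactly $2^r$ birational classes, and the same classes occur on $2^r$ pairwise inequivalent categories (Proposition~\ref{prop:example}). For cubic fourfolds the obstruction vanishes, and we obtain Theorem~\ref{thm:LPZ}:

\begin{center}
\emph{An LPZ variety of $V$ is birational to a given moduli space of O'Grady type\\ on a K3 category $\cB$ if and only if $\cA_V\simeq\cB$.}
\end{center}

No condition is imposed on the singular loci or on the Mukai vectors. In particular all the LPZ varieties of $V$ are birational to each other, and their birational class is a complete invariant of $\cA_V$. We also extend the existence statements of \cite{GGO} to all Mukai vectors and, in the twisted case, to dominant rational maps (Corollary~\ref{cor:existence} and Proposition~\ref{prop:dominant}).

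The last section concerns the compactified intermediate Jacobian fibrations of \cite{LSV,Sac1}, called \emph{LSV varieties}.

\begin{center}
\underline{\textbf{Q}}: Which moduli spaces are birational to a given LSV variety?
\end{center}

The answer is Theorem~\ref{thm:LSV}. The case of one particular Mukai vector on the same cubic is \cite[Theorem~4.3]{GGO}.

Our starting point is the period computation of \cite{PR14,GGO}. The birational maps come from Torelli theorems and are not explicit. The arithmetic method is the spinor genus theory of Eichler and Kneser, which Miranda and Morrison applied to embeddings of lattices (\cite{MM}). Special cases in which Nikulin's criterion recovers a manifold of type OG10 from its transcendental lattice appear in \cite{BLB}. Theorem~\ref{thm:other} rests on \cite{BL,OPR,Sac2}. For two cubics, we pass from Mukai lattices to categories by the derived Torelli theorem of Guo and Zhang (\cite{GZ}), and this is our only use of that preprint. That the transcendental lattice detects Fourier--Mukai partners among cubics is \cite[Proposition~5]{JS}.

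\section{Moduli spaces on K3 categories}\label{sec:moduli}

\subsection{Notation}
The Mukai lattice $\tH=\tH(\cA)$ of a K3 category is isometric to $U^{\oplus4}\oplus E_8(-1)^{\oplus2}$ and carries a weight $2$ Hodge structure (\cite{HS1,AT}). We write $N=N(\cA)$ for its integral $(1,1)$-part and $T=T(\cA)=N^\perp$ for the transcendental lattice, so that $|\det N|=|\det T|$. Primes refer to a second category $\cA'$. The lattice $N$ has signature $(2,\rho)$, with $\rho\geq1$ for a twisted K3 surface. For a cubic fourfold it contains $A_2=\langle\lambda_1,\lambda_2\rangle$. Equivalences are of Fourier--Mukai type, and so they induce Hodge isometries of Mukai lattices (\cite{HS1,Huy}).

A Mukai vector is a class $v\in N$, and we always assume $v^2>0$. By $M_v(\cA)$ we mean the moduli space for any $v$-generic stability condition in the distinguished component. Our results show that this choice does not affect the birational class. Moduli spaces of (twisted) sheaves for a generic polarisation are special cases.

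For an even lattice $L$ we put $q(x)=x^2/2$ and $L_p=L\otimes\Z_p$. The reflection in $r$ is $s_r(x)=x-(x,r)r/q(r)$. We write $(a,b)_p$ for the Hilbert symbol and $\chi_D=\left(\frac{D}{\cdot}\right)$ for the Kronecker symbol.

\subsection{Vectors of O'Grady type}
For $w\in N$ with $w^2=2$, let $\Gamma_w$ be the Hodge structure $\tH$ with the modified quadratic form
\[
q_w(x)=q(x)-(x,w)^2 .
\]
The period of the resolution $\tM_{2w}(\cA)$ can be written as follows.

\begin{proposition}\label{prop:period}
There is a Hodge isometry $\Gamma_w\cong\oH^2(\tM_{2w}(\cA),\Z)$ taking $w$ to the class $\sigma$ of the exceptional divisor.
\end{proposition}
\begin{proof}
By \cite[Proposition~1.7, Remark~1.8, Proposition~2.15]{GGO}, which extend \cite{PR14}, the second cohomology consists of the classes $x+k\sigma/2$, with $x\in(w^\perp)^*$ and $k\in\Z$, such that $k$ is even exactly when $x\in w^\perp$. Here $\sigma$ has type $(1,1)$ and square $-6$, and is orthogonal to $w^\perp$. The lattice $\tH$ consists of the classes $y=x+kw/2$ subject to the same condition, and $k=(y,w)$. Finally $(x+k\sigma/2)^2=y^2-2k^2$.
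\end{proof}

The bilinear form of $\Gamma_w$ is $(x-2(x,w)w,\,y)$, and the endomorphism $x\mapsto x-2(x,w)w$ has determinant $-3$ on both $\tH$ and $N$. We record some consequences.
\begin{itemize}
\item The transcendental lattice of $\Gamma_w=\Gamma_{-w}$ is $T$. The algebraic lattice is $(N,q_w)$, of determinant $-3\det N$.
\item For $p\neq3$, the bilinear forms of $q$ and $q_w$ have the same rank on $N/pN$.
\item The group $\Gamma_w^*/\Gamma_w$ has order $3$ and is generated by $w/3$. The reflection in $w$ is $x\mapsto x-(x,w)w$ for both forms, and it acts by $-1$ on this group.
\end{itemize}

\begin{theorem}[{\cite[Theorem~5.4]{Ono}, \cite[Theorems~1.3 and~1.6]{Mar}}]\label{thm:Torelli}
Let $X,X'$ be projective manifolds of type OG10. A birational map induces a Hodge isometry $\oH^2(X,\Z)\to\oH^2(X',\Z)$. Conversely, every such Hodge isometry agrees on the transcendental lattice, up to sign, with one induced by a birational map.
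\end{theorem}

\subsection{The other vectors}\label{ssec:facts}
We use the following results. The \emph{most singular locus} of a variety is the last non-empty set obtained by repeatedly taking reduced singular loci.
\begin{enumerate}
\item[(A)] If $v$ is primitive, then $\oH^2(M_v(\cA),\Z)$ is Hodge isometric to $v^\perp$. An isometry $v^\perp\to v'^\perp$ is, up to sign, a parallel transport operator if and only if it extends to the Mukai lattices (\cite[Theorem~9.8]{Mar}, \cite{BM2}, \cite[Section~29]{BLMNPS}).
\item[(B)] If $v=mv_0$ is neither primitive nor of O'Grady type, then $M_v(\cA)$ is a singular, factorial, terminal, projective symplectic variety of dimension $v^2+2$. For cubics and untwisted K3 surfaces it is an irreducible symplectic variety, whose locally trivial deformation class depends only on $m$ and $v_0^2$ (\cite{KLS,PR23,Sac2}).
\item[(C)] Let $X$ belong to one of the deformation classes in (B), and let $i\colon Y\to X$ be its most singular locus. Then $Y$ is a manifold of type $\mathrm{K3}^{[n]}$, and $\iota=\frac1m i^*$ is a Hodge isometry $\oH^2(X,\Z)\to\oH^2(Y,\Z)$. It identifies the locally trivial monodromy group of $X$ with the monodromy group of $Y$. For a moduli space of sheaves, $Y$ consists of the points $E^{\oplus m}$ (\cite{OPR}).
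\item[(D)] Let $X,X'$ be projective irreducible symplectic varieties with $\Q$-factorial terminal singularities and $b_2\geq5$. If they are birational, they are the central fibres of two locally trivial families over a disc which are isomorphic over the punctured disc. If some locally trivial parallel transport operator between them is a Hodge isometry, they are birational (\cite[Theorems~6.16 and~1.1]{BL}).
\end{enumerate}

\begin{lemma}\label{lem:deepest}
Let $v=mv_0$ be neither primitive nor of O'Grady type, on any K3 category $\cA$. Then $M_v(\cA)$ belongs to the deformation class given by $m$ and $v_0^2$ in \textup{(B)}, and its most singular locus is isomorphic to $M_{v_0}(\cA)$.
\end{lemma}
\begin{proof}
For the first claim only twisted surfaces remain. By \cite[Lemma~7.3]{BM1}, $M_v(\cA)$ is a moduli space of twisted sheaves of positive rank for a generic polarisation. We use the deformation to an untwisted surface from \cite[proof of Theorem~3.16]{Yos} and \cite[Section~3]{MZ}. It applies for every $m$: among the deformations of the polarised twisted surface that keep $v_0$ algebraic, those with trivial Brauer class are dense, and the polarisation stays $v$-generic away from finitely many Noether--Lefschetz loci. Over a smooth curve avoiding these loci, the relative moduli space has reduced irreducible fibres of constant dimension, so it is flat. The fibres are factorial and terminal, so the family is locally trivial by \cite{Nam}.

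The germ of $M_v(\cA)$ at a polystable object $\bigoplus E_j^{\oplus n_j}$ is that of the quiver variety of its Ext-quiver (\cite{AS,Dav}). Each $v(E_j)$ is a multiple $m_jv_0$, so the germ depends only on $v_0^2$ and on the pairs $(m_j,n_j)$. The same germs occur for sheaves on a K3 surface. By (C), the most singular locus is therefore the image of the injective morphism $M_{v_0}(\cA)\to M_v(\cA)$, $E\mapsto E^{\oplus m}$. This locus is smooth, so the morphism is an isomorphism onto it.
\end{proof}

\section{Extending isometries of transcendental lattices}\label{sec:lattices}

Fix $w\in N$ with $w^2=2$. In this section $L$ is either $\tH$ or $\Gamma_w$, with quadratic form $q_L$, and $K=(N,q_L)$ is the orthogonal complement of $T$ in $L$. Put $c=q_L(w)$, which is $1$ or $-3$ respectively. We use the spinor norm of the form $c\,q_L$, so that $\sn(s_r)=c\,q_L(r)$ modulo squares. In particular $\sn(s_w)=1$.

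Let $\cD(L)$ be the set of positive fundamental discriminants $D$, including $D=1$, such that
\begin{equation}\label{eq:D}
\bigl(c\,q_L(x),D\bigr)_p=1\qquad\text{for all primes $p$ and all $x\in N$ with $p\nmid q_L(x)$.}
\end{equation}
By continuity, the same then holds for every \emph{unit vector}, meaning every $x\in K_p$ with $q_L(x)\in\Z_p^\times$. The set $\cD$ of the introduction is $\cD(\Gamma_w)$.

\begin{lemma}\label{lem:rank}
If the bilinear form of $K$ has rank at least $2$ modulo $p$, then $p$ divides no $D\in\cD(L)$. In particular, every prime factor of such a $D$ divides $3\det T$, and $\cD(L)$ is finite.
\end{lemma}
\begin{proof}
In this case $K_p$ contains an even unimodular plane, whose quadratic form represents all units by Hensel's lemma. Taking quotients in \eqref{eq:D} gives $(u,D)_p=1$ for all $u\in\Z_p^\times$. Hence $\Q(\sqrt D)$ is unramified at $p$.
\end{proof}

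We need two classical facts on an even unimodular $\Z_p$-lattice of rank $24$ (\cite[\S4]{Kne}). First, isometries between primitive sublattices extend to the whole lattice. Second, the orthogonal group is generated by reflections in unit vectors.

Let $G_p$ be the group of isometries of $L_p$ that fix $T$ pointwise. It is an open subgroup of $O(K_p)$, and equals $O(K_p)$ for almost all $p$.

\begin{lemma}\label{lem:local}
The group $\sn(G_p)$ is generated by the classes $c\,q_L(r)$, for $r\in K_p$ a unit vector.
\end{lemma}
\begin{proof}
Reflections in unit vectors belong to $G_p$, which gives one inclusion. Let $h\in G_p$. After composing with $s_w$ if necessary, $h$ acts trivially on $L_p^*/L_p$. Since $L_p^*\to K_p^*$ is surjective and $h$ fixes $T$, we get
\begin{equation}\label{eq:stable}
(h-1)K_p^*\subset K_p .
\end{equation}
This property is preserved when we compose $h$ with reflections in unit vectors.

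Let $p$ be odd, and let $R$ be the radical of $K_p/pK_p$. It is the image of $K_p\cap pK_p^*$, so $h$ is trivial on $R$ by \eqref{eq:stable}. By the Cartan--Dieudonn\'e theorem, we can compose $h$ with reflections in unit vectors so that it is also trivial on $(K_p/pK_p)/R$. Then $h$ is unipotent modulo $p$ and topologically generates a pro-$p$ group. So $h$ is a square and $\sn(h)=1$.

Let $p=2$, so that $L_2$ is unimodular and $c$ is a unit. If the bilinear form of $K_2$ takes an odd value, then $K_2$ contains a unimodular plane and $c\,q_L(r)$ runs through all units. We are then done, because $\sn(O(L_2))$ consists of classes of units.

Suppose finally that the bilinear form of $K_2$ takes only even values. In this paragraph all pairings are those of $K$. We show that $h$ is a product of reflections in unit vectors, following Kneser's proof of Witt's theorem. Choose a basis $y_1,\dots,y_n$ of $K_2$ with $y_n=w$, and let $x_1,\dots,x_n$ be the dual basis of $K_2^*$. Assume that $h$ fixes $x_1,\dots,x_{i-1}$. The vector $d=hx_i-x_i$ lies in $K_2$, is orthogonal to $x_1,\dots,x_{i-1}$, and satisfies $q_L(d)=-(x_i,d)$. If $q_L(d)$ is odd, then $s_dh$ fixes $x_1,\dots,x_i$.

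If $q_L(d)$ is even, take $r=y_i$ when $q_L(y_i)$ is odd, and $r=y_i+w$ otherwise (in which case $i<n$). Then $r$ is a unit vector orthogonal to $x_1,\dots,x_{i-1}$, and $(x_i,r)=1$. Replacing $h$ by $s_rh$ changes $q_L(d)$ into
\[
q_L(d)+\frac{1+(d,r)}{q_L(r)},
\]
which is odd. The claim follows by induction on $i$.
\end{proof}

The next statement is the form of the Miranda--Morrison method (\cite{MM}) that we need.

\begin{proposition}\label{prop:global}
Assume $\operatorname{rk}N\geq3$. Let $L'$ be an even lattice and $\varphi\colon T\to L'$ an isometric embedding. Suppose that $\varphi$ extends to an isometry $f\colon L_\Q\to L'_\Q$, and to an isometry $f_p\colon L_p\to L'_p$ for every $p$. Then $\varphi$ extends to an isometry $L\to L'$ if and only if
\begin{equation}\label{eq:obstruction}
\prod_p\bigl(\sn(f^{-1}f_p),D\bigr)_p=1\qquad\text{for all }D\in\cD(L).
\end{equation}
Each factor is independent of the choice of $f_p$, and equals $1$ if $f(L_p)=L'_p$.
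\end{proposition}
\begin{proof}
The last sentence follows from Lemma~\ref{lem:local}, and it shows that almost all factors are $1$. By Hilbert reciprocity and $D>0$, the product is also independent of $f$. So \eqref{eq:obstruction} is necessary.

Let $J$ be the group of finite id\`eles of $\Q$. Let $\Theta\subset J$ be the open subgroup of id\`eles whose $p$-component lies in $\sn(G_p)$ modulo squares, for every $p$. Then $J/\Q^\times\Theta$ is a finite group killed by $2$. The continuous quadratic characters of $J/\Q^\times$ are the maps $a\mapsto\prod_p(a_p,D)_p$, for $D$ a positive fundamental discriminant. By Lemma~\ref{lem:local}, such a character kills $\Theta$ exactly when $D\in\cD(L)$. Hence \eqref{eq:obstruction} says that $(\sn(f^{-1}f_p))_p$ lies in $\Q^\times\Theta$.

Since $K$ is indefinite of rank at least $3$, every non-zero rational number is the spinor norm of an element of $SO(K_\Q)$ (\cite[101:8]{OM}). We may therefore modify $f$ by such an element, and each $f_p$ by an element of $G_p$, so that every $u_p=f^{-1}f_p$ has spinor norm $1$. Composing $f_p$ with $s_w$ where needed, we also arrange $\det u_p=1$. Strong approximation for the spinor kernel (\cite[104:4]{OM}) gives $u\in SO(K_\Q)$ with $u\in u_pG_p$ for all $p$. Extend $u$ by the identity on $T$. Then $fu$ extends $\varphi$ and maps $L_p$ onto $L'_p$ for every $p$, so it maps $L$ onto $L'$.
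\end{proof}

To evaluate \eqref{eq:obstruction} we choose the rational extension carefully. The \emph{degree} of an isometry $g\colon\tH_\Q\to\tH'_\Q$ is $\deg g=[\tH':\tH'\cap g\tH]=[g\tH:\tH'\cap g\tH]$. Thus $g(\tH_p)=\tH'_p$ if and only if $p\nmid\deg g$. We call $g$ a \emph{good isogeny} if it preserves Hodge structures, maps $T$ onto $T'$, and has degree prime to $3\det T$.

\begin{lemma}\label{lem:isogeny}
Every Hodge isometry $\varphi\colon T\to T'$ extends to isometries $g_p\colon\tH_p\to\tH'_p$ for all $p$, and to a good isogeny $g$. For any such extensions, the spinor norm of the Mukai form satisfies
\[
\ord_p\sn(g^{-1}g_p)\equiv\ord_p(\deg g)\pmod 2 .
\]
\end{lemma}
\begin{proof}
The two Mukai lattices are abstractly isometric. Witt's theorem over $\Z_p$ gives $g_p$, and over $\Q$ it gives an extension $g_0$. Composing $g_p$ with $s_w$ if needed, we may assume $g_0^{-1}g_p\in SO(N\otimes\Q_p)$. By weak approximation (\cite[101:7]{OM}) there is $u\in SO(N_\Q)$ close to $g_0^{-1}g_p$ for each $p\mid3\det T$. Then $g=g_0u$ is a good isogeny.

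We have $\tH_p\cong U^{\oplus12}\otimes\Z_p$, with hyperbolic basis $e_i,f_i$. The Cartan decomposition writes $g^{-1}g_p=k_1ak_2$, where $k_1,k_2\in O(\tH_p)$, $a(e_i)=p^{n_i}e_i$, $a(f_i)=p^{-n_i}f_i$ and $n_i\geq0$. The spinor norms of $k_1$ and $k_2$ are units. Both $\sn(a)$ and the $p$-part of $\deg g$ equal $p^{\sum n_i}$.
\end{proof}

\section{When are two moduli spaces birational?}\label{sec:classification}

Let $w\in N$ and $w'\in N'$ have square $2$, and let $g$ be a good isogeny. The rational number $(gw,w')$ has denominator dividing $\deg g$, hence prime to $3$. Choose a sign so that $t=\pm(gw,w')\not\equiv1\pmod3$, and set
\[
\nu(g)=(t-1)\deg g\in\Z .
\]
When both signs are allowed, either may be used.

\begin{theorem}\label{thm:OG}
Let $\cA,\cA'$ be K3 categories, and let $w\in N$, $w'\in N'$ have square $2$. Let $\varphi\colon T\to T'$ be a Hodge isometry and $g$ any good isogeny extending it.
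\begin{enumerate}
\item $\varphi$ extends to a Hodge isometry $\tH\to\tH'$ if and only if $\chi_D(\deg g)=1$ for all $D\in\cD(\tH)$.
\item One of $\pm\varphi$ is induced by a birational map $M_{2w}(\cA)\dashrightarrow M_{2w'}(\cA')$ if and only if $\chi_D(\nu(g))=1$ for all $D\in\cD(\Gamma_w)$.
\end{enumerate}
In particular, $M_{2w}(\cA)$ and $M_{2w'}(\cA')$ are birational if and only if there is a good isogeny satisfying the condition in \textup{(2)}.
\end{theorem}
\begin{proof}
Suppose first that $\operatorname{rk}N=2$. Then both categories come from cubics and $N\cong N'\cong A_2$. Since $O(A_2)\to O(A_2^*/A_2)=\{\pm1\}$ is surjective, $\varphi$ extends to the Mukai lattices. The Weyl group of $A_2$ acts trivially on $A_2^*/A_2$ and transitively on roots, so the extension can be chosen to take $w$ to $w'$. It is then also an isometry $\Gamma_w\to\Gamma_{w'}$, and Theorem~\ref{thm:Torelli} applies. On the other side, both sets $\cD$ equal $\{1\}$ by Lemma~\ref{lem:rank}, since no real quadratic field is unramified outside $3$. So the theorem holds in this case.

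Assume now $\operatorname{rk}N\geq3$, and take $g_p$ as in Lemma~\ref{lem:isogeny}. Recall that $(a,D)_p=\chi_D(p)^{\ord_pa}$ for $p\nmid D$, and that $\chi_D(-1)=1$ for $D>0$.

\textbf{(1)} Apply Proposition~\ref{prop:global} with $f=g$. Only primes dividing $\deg g$ contribute, and they do not divide $D$, by Lemma~\ref{lem:rank}. By Lemma~\ref{lem:isogeny} the product \eqref{eq:obstruction} is $\chi_D(\deg g)$.

\textbf{(2)} By Proposition~\ref{prop:period} and Theorem~\ref{thm:Torelli}, we must decide whether $\varphi$ extends to an isometry $\Gamma_w\to\Gamma_{w'}$. As $\Gamma_{-w'}=\Gamma_{w'}$, we may assume $t=(gw,w')$.

We first construct rational and local extensions. Add an orthogonal vector $\delta$ with $\delta^2=-2$. The map $x\mapsto x-(x,w)\delta$ is the identity on $T$ and gives an isometry
\[
\Gamma_w\cong(2w-\delta)^\perp\subset\tH\oplus\Z\delta .
\]
The same holds for $w'$. Let $\gamma$ be $g$ or one of the $g_p$, and put
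\[
r_+=\gamma w-w',\qquad r_-=\gamma w-w'+\delta .
\]
These vectors are orthogonal to $T'$, and
\[
q(r_+)=2-(\gamma w,w'),\qquad q(r_-)=1-(\gamma w,w').
\]
The isometry $\gamma\oplus(\pm1)$ takes $2w-\delta$ to $(2w'-\delta)+2r_\pm$. Hence, if $q(r_\pm)\neq0$, the isometry
\[
\gamma^\pm=s_{r_\pm}\circ\bigl(\gamma\oplus(\pm1)\bigr)
\]
takes $2w-\delta$ to $2w'-\delta$ and extends $\varphi$. Since $t\neq1$, we can use $f=g^-$ as the rational extension. For $\gamma=g_p$, the numbers $q(r_+)$ and $q(r_-)$ are $p$-adic integers differing by $1$, so one of them is a unit. The corresponding $f_p=g_p^\pm$ is an extension over $\Z_p$. Thus Proposition~\ref{prop:global} applies. We fix $D\in\cD(\Gamma_w)$ and compute the factors of \eqref{eq:obstruction}.

Let $p\mid3D$. Then $p\nmid\deg g$, and we claim that $t-1$ is a unit at $p$. For $p=3$ this is our choice of sign. For $p\neq3$, consider $x=g^{-1}w'\in N_p$. The Gram matrix of $w,x$ for the form $q_w$ is
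\[
\begin{pmatrix}-6&-3t\\-3t&2-2t^2\end{pmatrix},
\]
of determinant $3(t^2-4)$. If $t\equiv1\pmod p$, this determinant is a unit, and Lemma~\ref{lem:rank} contradicts $p\mid D$. This proves the claim. It follows that $f$ is an isometry over $\Z_p$, so the factor at $p$ is $1$. It also follows that $\nu(g)$ is prime to $3D$.

Let $p\nmid3D$. The isometry $f^{-1}f_p$ fixes $T$ and $2w-\delta$, so its spinor norm can be computed on $(\tH\oplus\Z\delta)\otimes\Q_p$. There it is a product of $g^{-1}g_p\oplus1$, a reflection in a vector with $q=1-t$, a reflection in a unit vector, and possibly $s_\delta$. The scaling factor $c=-3$ is a unit. By Lemma~\ref{lem:isogeny},
\[
\ord_p\sn(f^{-1}f_p)\equiv\ord_p(\deg g)+\ord_p(t-1)=\ord_p\nu(g)\pmod2 .
\]
The product \eqref{eq:obstruction} is therefore $\chi_D(\nu(g))$, which proves (2).

The last assertion follows from (2), Theorem~\ref{thm:Torelli} and Lemma~\ref{lem:isogeny}.
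\end{proof}

We now show that, for twisted K3 surfaces, neither of the category and the birational class determines the other. That twisted Mukai lattices are not determined by their transcendental parts goes back to \cite[Section~4]{HS1}.

\begin{proposition}\label{prop:example}
For every $r\geq1$ there are $2^r$ pairwise non-equivalent twisted K3 surfaces with the following property. On each of them the moduli spaces of O'Grady type fall into exactly $2^r$ birational classes, and these classes are the same for all the surfaces.
\end{proposition}
\begin{proof}
Let $S$ be a K3 surface with $\operatorname{Pic}S=\Z H$ and $H^2=2$. Let $e$ be a primitive isotropic vector in a copy of $U\subset H^\perp$. Put $n=3p_1\cdots p_r$, for distinct primes $p_i\equiv5\pmod{12}$, and let $\alpha$ be the Brauer class with B-field $e/n$. For $k>0$ prime to $2n$, the algebraic Mukai lattice of $(S,\alpha^k)$, with B-field $ke/n$, consists of the vectors
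\[
(ny,\ xH+kye,\ z),\qquad x,y,z\in\Z,\qquad\text{with}\quad q=x^2-nyz .
\]
Its determinant is $-2n^2$. A vector $w$ of square $2$ has $x^2\equiv1\pmod n$, and every such residue $x$ occurs. Changing the sign of $w$, we normalise $x\equiv1\pmod3$. Define $\varepsilon_i(w)=\pm1$ by $x\equiv\varepsilon_i(w)\pmod{p_i}$.

For any such $w$, the form $q_w$ is congruent to $-3x^2$ modulo $n$. By Lemma~\ref{lem:rank}, every $D$ in $\cD(\tH)$ or $\cD(\Gamma_w)$ divides $n$. Being positive and congruent to $1$ modulo $4$, it is a product of some of the $p_i$. Conversely, each such product satisfies \eqref{eq:D} for both lattices. Indeed, at $p_i$ the relevant values $c\,q_L(x)$ are squares. At $3$ the form $q_w$ has no unit values. In all other cases $c\,q_L(x)$ is a unit and $p\nmid D$.

Now compare $(k,w)$ with $(k',w')$. The map $g(a,l,b)=(ka/k',\,l,\,k'b/k)$ is a good isogeny of degree $kk'/\gcd(k,k')^2$. The transcendental lattices have odd rank $21$, so the only Hodge isometries between them are $\pm g|_T$ (\cite[Corollary~3.3.5]{HuyK3}). By Theorem~\ref{thm:OG}(1), the Mukai lattices are Hodge isometric exactly when $\chi_{p_i}(k)=\chi_{p_i}(k')$ for all $i$. This gives $2^r$ non-equivalent categories.

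We have $t=(gw,w')\equiv2xx'\pmod n$, so $t\equiv2\pmod3$. Modulo $p_i$, the number $t-1$ is $1$ if $\varepsilon_i(w)=\varepsilon_i(w')$, and is the non-residue $-3$ otherwise. By Theorem~\ref{thm:OG}(2), the $r$ signs $\varepsilon_i(w)\chi_{p_i}(k)$ form a complete birational invariant of $M_{2w}(S,\alpha^k)$. For each $k$ they take all $2^r$ values.
\end{proof}

\begin{example}
Take $n=15$ and $k=1$. The vectors $w=(0,H,1)$ and $w'=(15,4H+e,1)$ have square $2$, and $t=(w,w')=-7$. As $\chi_5(-8)=-1$, the moduli spaces $M_{2w}(S,\alpha)$ and $M_{2w'}(S,\alpha)$ are not birational.
\end{example}

In all the remaining cases the birational class remembers the Mukai vector.

\begin{theorem}\label{thm:other}
Let $v,v'$ be Mukai vectors on K3 categories $\cA,\cA'$, not both of O'Grady type. Then $M_v(\cA)$ and $M_{v'}(\cA')$ are birational if and only if there is a Hodge isometry $\tH\to\tH'$ taking $v$ to $v'$.
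\end{theorem}
\begin{proof}
Write $v=mv_0$ and $v'=m'v_0'$. Let $X$ be $\tM_v(\cA)$ if $v$ is of O'Grady type, and $M_v(\cA)$ otherwise. Define $X'$ in the same way.

Suppose that $X$ and $X'$ are birational, and take two families over a disc as in (D). If $X$ is smooth, so is $X'$, and $b_2(X)=b_2(X')$. This number is $24$ for O'Grady type and $23$ for primitive vectors. So both vectors are primitive, and we set $Y=X$, $Y'=X'$. If $X$ is singular, so is $X'$, and we let $Y,Y'$ be the most singular loci. In either case $Y\cong M_{v_0}(\cA)$ and $Y'\cong M_{v_0'}(\cA')$, by Lemma~\ref{lem:deepest}.

By local triviality, $Y$ and $Y'$ are the central fibres of two smooth proper families that are isomorphic over the punctured disc. Comparing dimensions gives $v_0^2=v_0'^2$, and then $m=m'$. The resulting parallel transport operator $\oH^2(Y,\Z)\to\oH^2(Y',\Z)$ is a Hodge isometry, by continuity of periods. By (A) it extends to the Mukai lattices. The extension is a Hodge isometry taking $v_0$ to $\pm v_0'$, and we change its sign if necessary.

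Conversely, suppose that a Hodge isometry takes $v$ to $v'$. Then $m=m'$ and $v_0^2=v_0'^2$, so neither vector is of O'Grady type. With $Y,Y'$ as above, (A) gives a parallel transport Hodge isometry $P\colon\oH^2(Y,\Z)\to\oH^2(Y',\Z)$. If $m=1$, we conclude by (D).

If $m>1$, Lemma~\ref{lem:deepest} provides a locally trivial parallel transport operator $Q$ from $X$ to $X'$. Restricting the families to their most singular loci shows that $\iota'Q\iota^{-1}$ is a parallel transport operator from $Y$ to $Y'$. It differs from $P$ by a monodromy operator of $Y$. By (C), the Hodge isometry $\iota'^{-1}P\iota$ then differs from $Q$ by a locally trivial monodromy operator of $X$. So it is a locally trivial parallel transport operator, and (D) applies.
\end{proof}

\section{When is an LPZ variety birational to a given moduli space?}\label{sec:LPZ}

By Theorem~\ref{thm:other}, a moduli space birational to an LPZ variety is of O'Grady type.

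\begin{theorem}\label{thm:LPZ}
Let $V$ be a smooth cubic fourfold and $\cB$ a K3 category. Let $\lambda\in N(\cA_V)$ and $v\in N(\cB)$ be any vectors of O'Grady type. Then the conditions below are equivalent:
\begin{enumerate}
\item $M_\lambda(\cA_V)$ and $M_v(\cB)$ are birational;
\item $T(\cA_V)$ and $T(\cB)$ are Hodge isometric;
\item $\tH(\cA_V)$ and $\tH(\cB)$ are Hodge isometric;
\item $\cA_V$ and $\cB$ are equivalent.
\end{enumerate}
Moreover, every Hodge isometry in \textup{(2)} is induced, up to sign, by a birational map.
\end{theorem}
\begin{proof}
Write $\lambda=2w$. Since $A_2\subset N(\cA_V)$, the Mukai pairing on $N(\cA_V)$ has rank at least $2$ modulo every $p\neq3$. The same then holds for the bilinear form of $q_w$. A real quadratic field ramifies at some prime other than $3$, so Lemma~\ref{lem:rank} gives
\[
\cD(\tH(\cA_V))=\cD(\Gamma_w)=\{1\}.
\]
Theorem~\ref{thm:OG} now gives the equivalence of (1), (2) and (3), as well as the last assertion.

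Clearly (4) implies (3). Assume (3). The reflection $s_w$ is a Hodge isometry that reverses the orientation of the positive four-space, so there are Hodge isometries of both orientations. If $\cB$ comes from a cubic, every orientation preserving one is induced by an equivalence (\cite[Theorem~1.1]{GZ}). If $\cB=\Db(S,\alpha)$, then $N(\cA_V)$ is isotropic, so $\cA_V$ is the derived category of a twisted K3 surface (\cite[Proposition~33.1]{BLMNPS}). We conclude by the corresponding theorem for twisted K3 surfaces (\cite[Theorem~0.1]{HS2}).
\end{proof}

The variety $M_{2\lambda_1+2\lambda_2}(\cA_V)$ is birational to the twisted intermediate Jacobian fibration $\IJ^t(V)$ (\cite[Theorem~1.3]{LPZ}). Hence so is every LPZ variety of $V$. If $\cA_V\simeq\Db(S)$, they are all birational to O'Grady's original moduli space $M_{(2,0,-2)}(S)$.

\begin{example}
The maps of Theorem~\ref{thm:LPZ} cannot in general be chosen stratum preserving. Let $V$ be very general in the Hassett divisor $\cC_{26}$, with associated K3 surface $(S,H)$ of degree $26$. The vector $w=(2,H,6)$ has square $2$ and pairs evenly with all of $N$, whereas $(\lambda_1+\lambda_2,\lambda_1)=1$. So no Hodge isometry of $\tH$ takes $w$ to $\lambda_1+\lambda_2$. A stratum preserving map between the two LPZ varieties would give such an isometry, as in \cite[proof of Proposition~3.1]{GGO}.
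\end{example}

Following \cite{GGO}, we say that $d$ satisfies $(**)$ if it divides $2n^2+2n+2$ for some integer $n$. We say that it satisfies $(**')$ if every prime $p\equiv2\pmod3$ has even exponent in $d/2$. The category $\cA_V$ is equivalent to that of a K3 surface, respectively of a twisted K3 surface, exactly when $V\in\cC_d$ for some $d$ satisfying $(**)$, respectively $(**')$. The latter condition also means that $N(\cA_V)$ is isotropic (\cite{AT,Huy,BLMNPS}).

\begin{corollary}\label{cor:existence}
Let $\lambda$ be any Mukai vector on $\cA_V$, and let $(S,\alpha)$ be a twisted K3 surface. Then $M_\lambda(\cA_V)$ is birational to some $M_v(S,\alpha)$ with $v^2>0$ if and only if $\cA_V\simeq\Db(S,\alpha)$. In particular, such a surface exists if and only if $V\in\cC_d$ with $d$ satisfying $(**')$, and an untwisted one exists if and only if $V\in\cC_d$ with $d$ satisfying $(**)$.
\end{corollary}
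\begin{proof}
By Theorems~\ref{thm:other} and~\ref{thm:LPZ}, a birational map gives a Hodge isometry of Mukai lattices. This gives an equivalence as in the previous proof, with $s_{\lambda_1}$ in place of $s_w$. Conversely, given an equivalence, take for $v$ the image of $\lambda$ and apply the same two theorems.
\end{proof}

Condition $(**')$ remains necessary under a much weaker hypothesis.

\begin{proposition}\label{prop:dominant}
If there is a dominant rational map, in either direction, between $M_\lambda(\cA_V)$ and some $M_v(S,\alpha)$ with $v^2>0$, then $V\in\cC_d$ for some $d$ satisfying $(**')$.
\end{proposition}
\begin{proof}
Let $X\dashrightarrow X'$ be the map, where spaces of O'Grady type are replaced by their resolutions. By Section~\ref{sec:moduli}, the transcendental lattices of $X$ and $X'$ are those of the two categories. On a resolution of the map, the symplectic form $\omega'$ pulls back to a non-zero holomorphic $2$-form, hence to a multiple of the symplectic form of $X$. So the map is generically finite and induces an isomorphism of Hodge structures $\psi\colon T'_\Q\to T_\Q$.

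Write $(\psi x,\psi y)=(ax,y)$, where $a$ is a Hodge endomorphism of $T'_\Q$. Both forms are positive on the real part of $T'^{2,0}\oplus T'^{0,2}$ and negative on $T'^{1,1}_{\mathbb R}$. Thus $a$ is diagonalisable with positive eigenvalues. Let $a\omega'=\mu\omega'$ and $\dim X=2n$. The Fujiki constants are rational, so comparing the integrals of $(\omega'\bar\omega')^n$ and of its pullback gives $\mu^n\in\Q$. The kernel of $a^n-\mu^n$ is a rational Hodge substructure containing $\omega'$, so it is all of $T'_\Q$. By positivity $a=\mu\cdot\mathrm{id}$, and $\mu\in\Q_{>0}$.

Hence $T_\Q\cong T'_\Q(\mu)$. The Mukai lattice is hyperbolic over every $\Q_p$, so $\tH_\Q\cong\tH'_\Q(\mu)$ by the Hasse--Minkowski theorem. Witt cancellation gives $N_\Q\cong N'_\Q(\mu)$. Since $N(S,\alpha)$ is isotropic, so is $N(\cA_V)$.
\end{proof}

\section{Which moduli spaces are birational to an LSV variety?}\label{sec:LSV}

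For a smooth cubic fourfold $V$, let $\IJ(V)$ be a compactification of type OG10 of its intermediate Jacobian fibration (\cite{LSV,Sac1}). The class $\eta$ of the fibration lies in an algebraic copy of $U$ (\cite[Proposition~4.1]{Ono}, \cite{Sac1}). Moreover $\eta^\perp/\Z\eta$ is Hodge isometric to $P=\oH^4(V,\Z)_{\mathrm{prim}}$ with the sign of the form reversed (\cite[Section~4]{DMS}). Therefore
\begin{equation}\label{eq:IJ}
\oH^2(\IJ(V),\Z)\cong U\oplus P(-1).
\end{equation}

\begin{theorem}\label{thm:LSV}
Let $v$ be a Mukai vector on a K3 category $\cB$. Then $M_v(\cB)$ is birational to $\IJ(V)$ if and only if the following three conditions hold:
\begin{enumerate}
\item $v$ is of O'Grady type;
\item $V\in\cC_d$ for some $d\equiv2\pmod6$;
\item $\cB\simeq\cA_V$.
\end{enumerate}
\end{theorem}
\begin{proof}
If (2) holds, then $\IJ(V)$ is birational to $M_{2\lambda_1+2\lambda_2}(\cA_V)$ by \cite[Theorem~4.3]{GGO}. In that case Theorems~\ref{thm:other} and~\ref{thm:LPZ} show that birationality is equivalent to (1) and (3). It remains to deduce (2) from birationality.

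By (D), birationality forces $v$ to be of O'Grady type, as in the proof of Theorem~\ref{thm:other}. By Proposition~\ref{prop:period}, the lattice \eqref{eq:IJ} then contains an algebraic class $\sigma$ such that $\sigma/3$ generates the discriminant group. Its component $y\in P$ is a Hodge class, and $y/3$ generates $P^*/P$.

Let $h$ be the hyperplane class. Since $\oH^4(V,\Z)$ is unimodular and $(h^2)^2=3$, one of the classes $z=(h^2\pm y)/3$ is integral. It is a Hodge class with $z\cdot h^2=1$. Complete $h^2$ to a basis $h^2,z'$ of the saturation of $\langle h^2,z\rangle$. Then $3\nmid z'\cdot h^2$, so the discriminant $d=3z'^2-(z'\cdot h^2)^2$ is congruent to $2$ modulo $3$. Thus $V\in\cC_d$, and $d$ is even by \cite[Proposition~3.2.2]{Has}.
\end{proof}

\end{document}
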